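\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\He}{\operatorname{He}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Optimal Remainder Bounds in Depoissonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zacharovas bounded the remainder of the Poisson--Charlier expansion of
order $N$ by $33\,n^{(N+1)/2}$ times a Poisson average of the absolute
differences of order $N+1$ of the sequence. We replace $33$ by
$\sqrt{2/(N+1)!}$, with equality attainable for $N=1$. We determine the
best constant for each pair $(n,N)$ up to a factor $1+O(1/N)$, and
exactly when $N\ge4n-4$. For all large $N$ we find the best constant
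that is uniform in $n$; it is asymptotic to
$1.696\ldots N^{-1/12}/\sqrt{(N+1)!}$.

For the inverse problem the best constant is found exactly for all $n$
and $N$. An application to tries is given.
\end{abstract}

\noindent\emph{MSC 2020 Subject Classifications}: Primary 41A60;
secondary 41A44, 33C45.

\noindent\emph{Key words}: Depoissonization, best constants, Charlier
polynomials, Ramanujan's expansion, Airy function.

\section{Introduction}
\subsection{Background and motivation}
Put $p_m(x)=e^{-x}x^m/m!$. The Poisson transform of a sequence
$(A_m)_{m\ge0}$ is $f(x)=\sum_m A_mp_m(x)$, and depoissonization is the
task of recovering $A_n$ from $f$. This is usually done by truncating
the Poisson--Charlier expansion, which leaves the remainder
\[
\mathcal R_N(n):=A_n-\sum_{j=0}^N\frac{f^{(j)}(n)}{j!}\tau_j(n),
\quad\text{where}\quad
\sum_{j\ge0}\frac{\tau_j(x)}{j!}w^j=\bigl((1+w)e^{-w}\bigr)^x .
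\]
The polynomials $\tau_j$ are diagonal Charlier polynomials. They satisfy
\begin{equation}\label{eq:taurec}
\tau_0=1,\qquad\tau_1=0,\qquad
\tau_{j+1}(x)=-j\bigl(\tau_j(x)+x\tau_{j-1}(x)\bigr),
\end{equation}
so that $\tau_2=-x$, $\tau_3=2x$ and $\tau_4=3x^2-6x$.

Jacquet and Szpankowski \cite{JS} estimate the error of depoissonization
from the growth of $f$ in the complex plane; see \cite{HFZ} for the
formulation in terms of $\tau_j$. Zacharovas \cite{Z} uses instead the
forward differences $\Delta A_m=A_{m+1}-A_m$, through the quantities
\begin{equation}\label{eq:defs}
f^{(j)}(n)=\sum_{m\ge0}p_m(n)\Delta^jA_m,\qquad
E(f^{(j)};n):=\sum_{m\ge0}p_m(n)|\Delta^jA_m|.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{Z}}]\label{thm:Z}
If $(A_m)$ is real and $f$ is entire, then for $n\ge2$ and $N\ge0$
\[
|\mathcal R_N(n)|\le33\,n^{\frac{N+1}2}E(f^{(N+1)};n).
\]
\end{thm}

For $N=0$ the constant is lowered to $2$ in \cite[Theorem 2.2]{Z}. We
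know of no other improvement. Our aim is to find the optimal form of
this inequality.

From now on $n\ge1$ and $N\ge0$ are integers, and $(A_m)$ is any complex
sequence with $E(f^{(N+1)};n)<\infty$. We do not assume that $f$ is
entire, and we take \eqref{eq:defs} as the definition of $f^{(j)}(n)$.
All extremal sequences below are real and of polynomial growth, so the
optimality statements also hold in the setting of Theorem~\ref{thm:Z}.

\begin{thm}\label{thm:main}
For all $n\ge1$ and $N\ge0$,
\[
|\mathcal R_N(n)|\le\sqrt{\frac{2}{(N+1)!}}\;n^{\frac{N+1}2}E(f^{(N+1)};n).
\]
For $N=1$ and every $n$, equality holds for some sequence with
$E(f'';n)>0$. The least absolute constant that can replace $33$ in
Theorem~\ref{thm:Z} is $\sqrt{\pi/2}$.
\end{thm}

Because of the factorial, the number of terms may usefully grow with
$n$; see Section~\ref{sec:app}. To go further, let $K_N(n)$ be the least
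number such that
\[
|\mathcal R_N(n)|\le K_N(n)\,E(f^{(N+1)};n)
\]
for all sequences. We describe it by means of a linear and a quadratic
function of $m$,
\[
g(m):=\frac{\tau_{N+1}(n)+(n-m)\tau_N(n)}{N!},\qquad
D(m):=\frac{Nm+(n-m)^2}{n}.
\]
For $N\ge1$ and integers $m\ge0$ we have $D(m)\ge1$ and
$D(m)\ge\min(n,N/2)$. Write
$Q(n)=\sum_{i=0}^{n-1}\prod_{l=1}^{i}(1-l/n)$ for Ramanujan's function,
and define the Hermite polynomials by
$\sum_j\He_j(u)w^j/j!=e^{uw-w^2/2}$.

\begin{thm}\label{thm:K}
\begin{enumerate}
\item[(i)] For all $n,N\ge1$, with maxima over integers,
\[
\max_{m\ge0}\frac{|g(m)|}{D(m)+2}\le K_N(n)\le
\max_{m\ge0}\frac{|g(m)|}{D(m)-\frac12}.
\]
\item[(ii)] We have $K_0(n)=Q(n)$, $K_1(n)=n$, $K_3(n)=n^2/6$, and
\begin{equation}\label{eq:exact}
K_N(n)=\frac{|\tau_{N+2}(n)|}{n\,(N+1)!}\qquad\text{for }N\ge4n-4 .
\end{equation}
\item[(iii)] For fixed $N$,
\[
\lim_{n\to\infty}\frac{K_N(n)}{n^{(N+1)/2}}=\frac1{N!}\max_{x\ge0}
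\left|\int_0^\infty\He_N(u)e^{-xu-u^2/2}\,du\right|.
\]
If $N=2l+1$, the limit equals $1/(N2^ll!)$.
\end{enumerate}
\end{thm}

The ratio of the two bounds in (i) never exceeds $6$, and it is at most
$1+10/(N-2)$ when $3\le N\le4n$. Thus the theorem gives $K_N(n)$
asymptotically however $n+N$ tends to infinity.

The best constant that can replace $33$ for a given $N$ is
\[
C_N:=\sup_{n\ge1}K_N(n)\,n^{-(N+1)/2}.
\]
For large $N$ this supremum is attained near $n=N/4$, and it is governed
by the maximum $0.5356\ldots$ of the Airy function.

\begin{thm}\label{thm:C}
We have $C_0=\sqrt{\pi/2}$, $C_1=1$, $C_2=1/2$ and $C_3=1/6$. For all
sufficiently large $N$,
\begin{equation}\label{eq:Cexact}
C_N=\frac1{(N+1)!}\max_{n\ge1}\frac{|\tau_{N+2}(n)|}{n^{(N+3)/2}} .
\end{equation}
As $N\to\infty$,
\[
C_N\sim\frac{c}{N^{1/12}\sqrt{(N+1)!}},\qquad
c=2(2\pi)^{1/4}\max_{\xi\in\mathbb R}\Ai(\xi)=1.696\ldots
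\]
\end{thm}

\begin{rem}
Formula \eqref{eq:Cexact} also gives the correct values for $N=1,2,3$.
We do not know whether it holds for every $N\ge1$.
\end{rem}

Our starting point is the integral form of the remainder from
\cite[Theorem 2.5]{Z}. There the absolute value is taken under the
integral sign. We keep the cancellation by showing that the kernel
satisfies a first-order recurrence, to which a comparison argument
applies. We also need sharper estimates of $\tau_j(n)$ than the bound
$j!\,n^{j/2}$ of \cite{HLZ} and the Parseval bound of
\cite[Appendix A]{Z}. We obtain them from positive quadratic forms, an
idea that goes back to Sonin (see \cite[\S7.31]{Sz}) and was developed
for orthogonal polynomials by Krasikov \cite{Kr}.

\subsection{The inverse problem}
A finite-difference analogue of Ramanujan's expansion of $f(n)$ is given
in \cite[Theorem 1.6]{Z}. It states that, under the hypotheses of
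Theorem~\ref{thm:Z}, the remainder
\[
\widetilde{\mathcal R}_N(n):=f(n)-\sum_{j=0}^N\frac{\Delta^jA_n}{j!}\tau_j(-n)
\]
is at most $33(N+1)n^{(N+1)/2}E(f^{(N+1)};n)$ in absolute value. Here
the extremal problem has a closed-form solution.

\begin{thm}\label{thm:rev}
For all $n\ge1$ and $N\ge0$, the least constant in the inequality
$|\widetilde{\mathcal R}_N(n)|\le\widetilde K_N(n)E(f^{(N+1)};n)$ is
\[
\widetilde K_N(n)=\sum_{i=0}^{n-1}\binom{N+i}{i}\prod_{l=1}^i\Bigl(1-\frac ln\Bigr).
\]
For $N\ge1$ we have $\widetilde K_N(n)\le n^{(N+1)/2}$, with equality if
$N=1$ or $n=1$.
\end{thm}

Section~\ref{sec:direct} proves Theorems~\ref{thm:main}--\ref{thm:C},
and Section~\ref{sec:rev} proves Theorem~\ref{thm:rev}.
Section~\ref{sec:app} treats symmetric tries. Four lemmas on the
polynomials $\tau_j$ are stated where they are needed and proved in
Appendix~\ref{app}.

\section{Direct depoissonization estimates}\label{sec:direct}
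\subsection{The kernel and first-order estimates}
For fixed $n$ let
\[
P_j(t):=[w^j](1+w)^ne^{-wt}=L_j^{(n-j)}(t),
\]
a Laguerre polynomial. Then $P_j(n)=\tau_j(n)/j!$ and $P_j'=-P_{j-1}$.
Since $\int_0^\infty p_m(t)e^{-wt}dt=(1+w)^{-m-1}$, we have
\begin{equation}\label{eq:full}
\int_0^\infty p_m(t)P_N(t)\,dt=\binom{n-m-1}{N}.
\end{equation}
Define the kernel
\[
\kappa_m:=\begin{cases}
\displaystyle\int_n^\infty(t/n)^me^{n-t}P_N(t)\,dt,&0\le m<n,\\[3mm]
\displaystyle-\int_0^n(t/n)^me^{n-t}P_N(t)\,dt,&m\ge n.
\end{cases}
\]
Note that $\kappa_m\to0$ as $m\to\infty$. For entire $f$, the identity
in the next lemma is the diagonal case of \cite[Theorem 2.5]{Z}.

\begin{lem}\label{lem:kernel}
The series defining $f^{(j)}(n)$, $j\le N$, converge absolutely, and
\[
\mathcal R_N(n)=\sum_{m\ge0}p_m(n)\kappa_m\Delta^{N+1}A_m,\qquad
K_N(n)=\max_{m\ge0}|\kappa_m|.
\]
\end{lem}

\begin{proof}
Let $B^{(m)}_x=\binom{x-m-1}{N}$ for $x>m$, and $B^{(m)}_x=0$ for
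$0\le x\le m$. Then $\Delta^{N+1}B^{(m)}$ is the indicator of $\{m\}$,
and
\begin{equation}\label{eq:newton}
A_x=\sum_{l=0}^N\Delta^lA_0\binom xl+\sum_{m\ge0}\Delta^{N+1}A_m\,B^{(m)}_x .
\end{equation}
For $j\le N$ the sequence $\Delta^jB^{(m)}$ is nonnegative and vanishes
at $0$. By Taylor's formula its Poisson transform at $n$ is
\begin{equation}\label{eq:Bj}
\int_0^n\frac{(n-t)^{N-j}}{(N-j)!}p_m(t)\,dt .
\end{equation}
This is $O(p_m(n))$ uniformly in $m$, because $p_m(t)\le e^np_m(n)$ for
$t\le n$. Absolute convergence follows, and Fubini's theorem lets us
treat the terms of \eqref{eq:newton} separately.

The sequence $\binom xl$ has transform $x^l/l!$. Its remainder vanishes
for $l\le N$, since $\sum_{j\le l}P_j(n)n^{l-j}/(l-j)!=\binom nl$.
For $B^{(m)}$, multiplying \eqref{eq:Bj} by $P_j(n)$ and summing over
$j\le N$ gives $\int_0^np_mP_N\,dt$. By \eqref{eq:full}, its remainder
is $p_m(n)\kappa_m$. This proves the identity, and the sequences
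$B^{(m)}$ show that $\max|\kappa_m|$ is the best constant.
\end{proof}

\begin{lem}\label{lem:sides}
For all $N\ge0$,
\[
\int_0^n(n-t)^N(t/n)^ne^{n-t}dt\le\int_n^\infty(t-n)^N(t/n)^{n-1}e^{n-t}dt.
\]
\end{lem}

\begin{proof}
Substitute $t=ny$ and $v=v(y)=y-1-\log y$, and let $y_-<1<y_+$ be the
two branches of the inverse function. After division by $n^{N+1}$ the
two sides become
\[
\int_0^\infty y_-(1-y_-)^{N-1}e^{-nv}dv\quad\text{and}\quad
\int_0^\infty(y_+-1)^{N-1}e^{-nv}dv.
\]
Differentiation shows that $v(2-y)\le v(y)\le v(1/y)$ for $0<y<1$.
Hence $2-y_-\le y_+\le1/y_-$. The first inequality compares the
integrands when $N\ge1$, and the second when $N=0$.
\end{proof}

For $N=0$ we have $P_0=1$, so $|\kappa_m|$ increases for $m<n$ and
decreases for $m\ge n$. By Lemma~\ref{lem:sides}, the maximum is
\[
K_0(n)=\kappa_{n-1}=\int_0^\infty(1+s/n)^{n-1}e^{-s}ds=Q(n).
\]
The substitution $1+s/n=e^u$ gives
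$Q(n)=n\int_0^\infty e^{-n(e^u-1-u)}du$. Therefore
\begin{equation}\label{eq:Q}
Q(n)<\sqrt{\pi n/2},\qquad Q(n)\sim\sqrt{\pi n/2}\quad(n\to\infty).
\end{equation}

\subsection{Higher-order estimates for given $n$}
In this subsection $N\ge1$. Put
\[
a_m=n-m,\qquad b_m=\frac{m(m-n+N)}n,\qquad m_0=\max(0,n-N).
\]
Then $a_m+b_m=D(m)$ and $b_0=b_{m_0}=0$.

\begin{lem}\label{lem:rec}
For all $m\ge0$,
\begin{equation}\label{eq:rec}
a_m\kappa_m+b_m\kappa_{m-1}=g(m).
\end{equation}
\end{lem}

\begin{proof}
Laguerre's equation $tP_N''+(n-N+1-t)P_N'+NP_N=0$ gives
\[
\frac d{dt}\Bigl(t^me^{-t}\bigl(tP_N'+(n-N-m)P_N\bigr)\Bigr)
=-t^me^{-t}\Bigl(a_m+\frac{nb_m}t\Bigr)P_N .
\]
Integrate over $(n,\infty)$ if $m\le n$, noting that $a_n=0$, and over
$(0,n)$ if $m>n$. In both cases the left side of \eqref{eq:rec} equals
$nP_N'(n)+(n-N-m)P_N(n)$. By \eqref{eq:taurec} this is $g(m)$.
\end{proof}

In particular,
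\begin{equation}\label{eq:ends}
\kappa_0=\frac{g(0)}n=-\frac{\tau_{N+2}(n)}{n\,(N+1)!},\qquad
\kappa_{n-1}=\frac{g(n)}N=\frac{\tau_{N+1}(n)}{N\,N!}.
\end{equation}
The next lemma is the main step. Outside $[m_0,n]$ the coefficients in
\eqref{eq:rec} have opposite signs and a maximum principle applies.
Inside this interval the solution is an alternating sum, which we
control by log-concavity.

\begin{lem}\label{lem:comp}
Let $M>0$, and suppose that $|g(m)|\le MD(m)$ for $m\le m_0$ and for
$m\ge n$.
\begin{enumerate}
\item[(a)] Then $|\kappa_m|\le M$ for $m\le m_0$ and for $m\ge n-1$.
\item[(b)] Put $\varepsilon=\min(n,N)/(2n)\le\frac12$. If also
$|g(m)|\le M(D(m)-\varepsilon)$ for $m_0<m<n$, then $K_N(n)\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $m\le m_0$ we have $b_m\le0$, so \eqref{eq:rec} expresses
$\kappa_m$ as a convex combination of $g(m)/D(m)$ and $\kappa_{m-1}$.
The claim follows by induction from $m=0$. For $m\ge n$ we have
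$a_m\le0$, so $\kappa_{m-1}$ is a convex combination of $g(m)/D(m)$ and
$\kappa_m$. Thus $|\kappa_{m-1}|\le\max(M,|\kappa_m|)$. Iterate this and
use $\kappa_m\to0$.

(b) Fix a sign, and put $e_m=M\pm\kappa_m$ and $h_m=MD(m)\pm g(m)\ge0$.
Then $a_me_m+b_me_{m-1}=h_m$. We must show that $e_m\ge0$ for
$m_0<m<n$. Define positive weights by $W_{m_0}=1$ and
$W_m=W_{m-1}a_{m-1}/b_m$ for $m_0<m\le n$. Put $T_m=W_mh_m$ and
$X_m=W_ma_me_m$. Then
\[
T_m=X_m+X_{m-1}\quad(m_0\le m\le n),\qquad X_{m_0-1}:=0,\qquad X_n=0 .
\]
Consequently
\begin{equation}\label{eq:alt}
X_m=T_m-T_{m-1}+\dots\pm T_{m_0}=T_{m+1}-T_{m+2}+\dots\pm T_n .
\end{equation}

Let $m_0<m<n$ and $L=n-m_0=\min(n,N)$. The second difference of $h_m$ is
$2M/n$, and $h_m\ge M\varepsilon>0$. Hence
\[
h_{m-1}h_{m+1}\le(h_m+M/n)^2\le(1+2/L)^2h_m^2 .
\]
On the other hand, by the convexity of $\log(1+1/x)$,
\[
\frac{W_m^2}{W_{m-1}W_{m+1}}=\frac{a_{m-1}b_{m+1}}{a_mb_m}
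\ge\Bigl(1+\frac1{n-m}\Bigr)\Bigl(1+\frac1{m-m_0}\Bigr)
\ge\Bigl(1+\frac2L\Bigr)^2 .
\]
So $(T_m)$ is log-concave with positive interior terms, and is therefore
unimodal. For every $m$, one of the two sums in \eqref{eq:alt} has terms
that do not increase in absolute value. Thus $X_m\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}(i)]
The upper bound follows from Lemma~\ref{lem:comp}. For the lower bound
put $\ell_m=g(m)/(D(m)+2)$, and let $m^*$ maximize $|\ell_m|$. Changing
the signs of $g$ and $\kappa$ if necessary, we may assume that
$\ell_{m^*}>0$. If $m_0\le m^*\le n$, then $a_{m^*},b_{m^*}\ge0$, and
\eqref{eq:rec} gives $g(m^*)\le D(m^*)K_N(n)$.

Suppose that $m^*>n$. As $D$ increases on $[n,\infty)$, maximality
forces $g(m^*)>g(m^*-1)$. So $g$ is positive and increasing on
$[m^*,\infty)$. For $m\ge m^*$ put $s=m-n$. Then
\[
s\bigl(D(m+1)-D(m)\bigr)=s(N+2s+1)/n\le2D(m+1),
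\]
whence $(s-2)\ell_m\le s\ell_{m+1}$. Since $b_m=D(m)+s$, this says that
$b_m\ell_m\le g(m)+s\ell_{m+1}$. Subtracting \eqref{eq:rec} we get
\[
b_m(\ell_m-\kappa_{m-1})\le s(\ell_{m+1}-\kappa_m).
\]
Here $0<s<b_m$ and $\ell_m-\kappa_{m-1}\to0$. It follows that
$\ell_{m^*}\le\kappa_{m^*-1}$.

Suppose finally that $m^*<m_0$. In the same way, $g$ is positive and
decreasing on $[0,m^*]$. For $1\le m\le m^*$ put $d=n-m$ and $s=-b_m$,
so that $0<s\le d$. Then
\[
s\bigl(D(m-1)-D(m)\bigr)\le d(2d+1)/n\le2D(m-1).
\]
Hence $a_m\ell_m\le g(m)+s\ell_{m-1}$, and so
$a_m(\ell_m-\kappa_m)\le s(\ell_{m-1}-\kappa_{m-1})$. Since
$\ell_0\le\kappa_0$, induction gives $\ell_{m^*}\le\kappa_{m^*}$.
\end{proof}

For part (ii) we need two lemmas. Put
\[
\sigma_j:=\frac{\tau_j(n)^2}{(j-1)!\,n^j}.
\]

\begin{lem}\label{lem:tail}
We have
\begin{enumerate}
\item[(a)] $(-1)^{j-n}\tau_j(n)\ge0$ for $j\ge\max(n,4n-4)$;
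\item[(b)] $\sigma_j\le\frac{4n}{j-1}\sigma_{j-1}$ for $j\ge4n$;
\item[(c)] $\sigma_j\le2n$ for $j\ge4n-2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:zero}
If $N\ge n$ and $(-1)^{j-n}\tau_j(n)\ge0$ for all $j\ge N$, then $P_N$
has no zero in $(0,n)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:K}(ii)]
The case $N=0$ was settled above. For $N=1$ we have $g=-n$ and $D\ge1$,
so Lemma~\ref{lem:comp}(a) and \eqref{eq:ends} give $K_1(n)=n$.

For $N=3$ and $d=n-m$,
\[
\tfrac{n^2}6D-g=\tfrac n6(d-2)(d-3)\ge0,\qquad
\tfrac{n^2}6D+g=\tfrac n6(6n-6+d^2-d)\ge0 .
\]
Lemma~\ref{lem:comp}(a) gives $|\kappa_m|\le n^2/6$, except possibly
when $n\ge3$ and $m=n-2$. For $n\ge3$ the recurrence yields
$\kappa_{n-3}=\kappa_{n-2}=n^2/6$. For $n\le2$, \eqref{eq:ends} yields
$|\kappa_0|=n^2/6$.

Under the hypotheses of Lemma~\ref{lem:zero}, the integral
\eqref{eq:full} vanishes for $0\le m<n$. Hence
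$\kappa_m=-\int_0^n(t/n)^me^{n-t}P_N(t)\,dt$ for all $m\ge0$. The
integrand has constant sign, so
\begin{equation}\label{eq:K=k0}
K_N(n)=|\kappa_0| .
\end{equation}
With Lemma~\ref{lem:tail}(a) and \eqref{eq:ends} this proves
\eqref{eq:exact}, except when $n=1$ and $N=0$. In that case both sides
of \eqref{eq:exact} equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}(iii)]
As $n\to\infty$, the polynomial
\[
n^{-N/2}P_N(n-u\sqrt n)=[w^N](1+w/\sqrt n)^ne^{-w\sqrt n}e^{uw}
\]
tends coefficientwise to $\He_N(u)/N!$. Write $m=n\pm x\sqrt n$ with
$x\ge0$, and substitute $t=n\mp u\sqrt n$ in the integral for
$\kappa_m$. The weight $(t/n)^me^{n-t}$ is at most $e^{-u^2/2}$ when
$m\ge n$. When $m<n$ it is at most $(1+u)e^{-u}$, because
$(\log(1+y)-y)/y^2$ is increasing. For each $u>0$ the weight differs
from $e^{-xu-u^2/2}$ by $o(1)$, uniformly in $x$. Dominated convergence
gives, uniformly in $m$,
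\[
\frac{|\kappa_m|}{n^{(N+1)/2}}=\frac1{N!}
\left|\int_0^\infty\He_N(u)e^{-xu-u^2/2}du\right|+o(1).
\]
The integral is continuous in $x$ and vanishes at infinity, so the limit
formula follows.

Let $N=2l+1$. Since $n^{-j/2}\tau_j(n)\to\He_j(0)$, we have
$\tau_N(n)=o(n^{N/2})$ and $|g(n)|\sim n^{l+1}/(2^ll!)$. Moreover
$D(m)-\varepsilon\sim N+(n-m)^2/n$ uniformly in $m$.
Lemma~\ref{lem:comp}(b) gives $K_N(n)\le(1+o(1))|g(n)|/N$, and
\eqref{eq:ends} gives $K_N(n)\ge|g(n)|/N$.
\end{proof}

\subsection{Estimates uniform in $n$}
For $1\le j<4n$ put
\[
\beta_j^*:=\frac{5n}3\sqrt{\frac j{(4n-1)(4n-j)}} .
\]

\begin{lem}\label{lem:ellipse}
For $1\le j\le4n-2$ and all real $d$,
\[
\bigl(\tau_{j+1}(n)+d\tau_j(n)\bigr)^2\le2(j-1)!\,n^{j+1}\beta_j^*
\Bigl(j-\frac{jd}n+\frac{d^2}n+\frac n{4n-j-1}\Bigr),
\]
and $\sigma_{j+1}\le\beta_{j+1}^*+\beta_j^*$.
\end{lem}

Write $Y=n^{(N+1)/2}/\sqrt{(N+1)!}$ and $k=4n-N$. For $N\ge1$ and
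$k\ge2$, the lemma with $j=N$ and $d=n-m$ reads
\begin{equation}\label{eq:g2}
g(m)^2\le2Y^2\gamma\Bigl(D(m)+\frac n{k-1}\Bigr),\qquad
\gamma:=\frac{5n(N+1)}{3\sqrt{Nk(4n-1)}} .
\end{equation}
Also, \eqref{eq:exact} says that
\begin{equation}\label{eq:Ksigma}
K_N(n)^2=Y^2\sigma_{N+2}/n\qquad(k\le4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $K_N(n)\le\sqrt2\,Y$. For $N=0,1,3$ this follows from
Theorem~\ref{thm:K}(ii) and \eqref{eq:Q}, with equality for $N=1$. For
$k\le4$ it follows from \eqref{eq:Ksigma} and Lemma~\ref{lem:tail}(c).

Let $N=2$ and $n\ge2$. For $d=n-m\ne1$ put $s=\max(-d,d-2)\ge0$. Then
$|g|\le n(s+2)/2$ and $D\ge2+s^2/n$. Hence
$\sqrt n\,D\ge s+\frac74\sqrt n\ge s+2$, and Lemma~\ref{lem:comp}(a)
gives
\begin{equation}\label{eq:K2}
K_2(n)\le\tfrac12n^{3/2}<\sqrt2\,Y .
\end{equation}

It remains to treat $N\ge4$ and $k\ge5$, so that $n\ge3$. By
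Lemma~\ref{lem:comp} and \eqref{eq:g2}, it suffices to show that
$\gamma\bigl(D+n/(k-1)\bigr)$ is at most $(D-\frac12)^2$ for $m_0<m<n$,
and at most $D^2$ for all other $m$.

\emph{Case $N<2n$.} Here $k\ge N+2$ and $n/(k-1)\le\frac12$. The minimum
of $D$ over the reals is $D_*=Nk/(N+k)$. Since $4$ divides $N+k$, we
have $D_*\ge8/3$. Also $D_*\ge N(N+2)/(2N+2)$, which gives
$N+1\le\frac{25}{12}D_*$. Thus
\[
\gamma^2=\frac{25}{36}\cdot\frac n{4n-1}\cdot\frac{(N+1)^2}{D_*}
\le\frac{25}{36}\cdot\frac3{11}\cdot\frac{625}{144}D_*<0.823\,D .
\]
The function $(D-\frac12)^4/\bigl(D(D+\frac12)^2\bigr)$ is increasing
for $D\ge8/3$, and it exceeds $0.824$ at $D=8/3$. Hence
$\gamma(D+\frac12)\le(D-\frac12)^2$.

\emph{Case $N\ge2n$.} Here $m_0=0$, $N\ge6$, $k\le2n$, and
\begin{equation}\label{eq:Dlarge}
D(m)=n+\frac{m(N-2n)+m^2}n\ge n .
\end{equation}
Since $(N+1)^2/N\le4n-1-\frac{11}6$, we have
$\gamma\le\frac5{3\sqrt k}(n-\frac15)$. Therefore
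\[
\gamma\Bigl(D+\frac n{k-1}\Bigr)\le\phi_k\Bigl(n-\frac15\Bigr)D,
\qquad\phi_k:=\frac{5\sqrt k}{3(k-1)}.
\]
We have $\phi_5<0.94$, and $\phi_k<0.82$ for $k\ge6$. So the right side
is at most $D^2$. For $m\ge1$, \eqref{eq:Dlarge} gives
$D-1\ge n+1-(k-1)/n$. If $k=5$, this is at least
$n-\frac13\ge0.94(n-\frac15)$. If $k\ge6$, it is at least
$n-1+\frac1n\ge0.82(n-\frac15)$, because
$0.18n+1/n\ge2\sqrt{0.18}>0.836$. In both cases the right side is at
most $D(D-1)<(D-\frac12)^2$.

The inequality just proved gives $C_N\le1$ for $N\ge1$, while
$C_0=\sqrt{\pi/2}$ by \eqref{eq:Q}. This proves the last assertion.
\end{proof}

The last ingredient is the behavior of $\tau_j(n)$ at the turning point
$j=4n$. Airy approximations of this kind are well known for Charlier
polynomials; see \cite{Goh,HuLZ}. The appendix gives a short proof of
the diagonal form that we need.

\begin{lem}\label{lem:airy}
Let $j=4n+\xi(4n)^{1/3}$. As $n\to\infty$, uniformly for bounded $\xi$,
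\[
\frac{(-1)^{j-n}\tau_j(n)}{\sqrt{j!\,n^j}}
=(2\pi)^{1/4}(4n)^{-1/12}\bigl(\Ai(\xi)+o(1)\bigr).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first four values follow from Theorem~\ref{thm:K}(ii), \eqref{eq:Q}
and \eqref{eq:K2}, together with $K_2(1)=1/2$.

Now let $N\to\infty$, and put $\lambda=K_N(n)/Y$ and
$\omega=2(2\pi)^{1/4}N^{-1/12}$. Recall that $|\Ai|$ attains its maximum
$a=0.5356\ldots$ only at $\xi_0=-1.018\ldots$, and that $\Ai>0$ on
$[-2,\infty)$; see \cite[\S\S9.8--9.9]{NIST}. We consider three ranges
of $n$, with a constant $\Xi\ge2$.

\emph{Range $k>\Xi N^{1/3}$.} We have $n/(k-1)=O(D)$ and
$\gamma=O(\sqrt{nN/k})$. Theorem~\ref{thm:K}(i) and \eqref{eq:g2} give
$\lambda^2=O(\gamma/\min(n,N))$. This is $O(N^{-1/2})$ if $N\le2n$, and
$O(k^{-1/2})$ otherwise. The implied constants are absolute. We may
therefore fix $\Xi$ so that $\lambda\le a\omega/2$ in this range for
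large $N$.

\emph{Range $k<-\Xi N^{1/3}$.} By \eqref{eq:Ksigma} and
Lemma~\ref{lem:tail}(b),
\[
\lambda^2\le\frac{\sigma_{4n}}n\prod_{i=4n}^{N+1}\frac{4n}i .
\]
If $4n\ge N-N^{2/3}$, Lemma~\ref{lem:airy} gives
$\lambda\le(\Ai(0)+o(1))\omega$. Otherwise at least $\frac12N^{2/3}$ of
the factors are at most $1-\frac12N^{-1/3}$, and
Lemma~\ref{lem:tail}(c) gives $\lambda^2\le2e^{-N^{1/3}/4}$.

\emph{Range $|k|\le\Xi N^{1/3}$.} Put $\xi=-k(4n)^{-1/3}$ and $\mu=m/n$.
By \eqref{eq:ends} and Lemma~\ref{lem:airy}, with the same sign in both
formulas,
\[
g(0)=\pm nY\omega\bigl(\Ai(\xi)+o(1)\bigr),\qquad
g(n)=\pm2nY\omega\bigl(\Ai(\xi)+o(1)\bigr).
\]
As $g$ is linear,
$|g(m)|=(1+\mu)nY\omega\bigl(|\Ai(\xi)|+o(1)\bigr)$ uniformly in
$m\ge0$. By \eqref{eq:Dlarge}, $D(m)\sim n(1+\mu)^2$ uniformly. So
Theorem~\ref{thm:K}(i) gives $\lambda=\omega(|\Ai(\xi)|+o(1))$.

The values of $\xi$ in the last range are spaced $O(N^{-1/3})$ apart.
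Hence for large $N$ the supremum of $\lambda$ is attained in that range,
at some $n$ with $\xi\to\xi_0$, and it is asymptotic to $a\omega$. This
proves the asymptotic formula.

For this $n$ we have $(-1)^{j-n}\tau_j(n)\ge0$ for all $j\ge N$. Indeed,
this follows from Lemma~\ref{lem:airy} when $j\le4n$, and from
Lemma~\ref{lem:tail}(a) when $j>4n$. So \eqref{eq:K=k0} holds at the
maximizing $n$. Since $K_N(n)\ge|\kappa_0|$ for every $n$,
formula \eqref{eq:Cexact} follows from \eqref{eq:ends}.
\end{proof}

\section{Reverse depoissonization}\label{sec:rev}
\begin{proof}[Proof of Theorem \ref{thm:rev}]
We use \eqref{eq:newton} again, together with
$\tau_j(-n)/j!=[w^j]e^{nw}(1+w)^{-n}$. The remainder of $\binom xl$
vanishes for $l\le N$, because
$\sum_{j\le l}\binom n{l-j}\tau_j(-n)/j!=n^l/l!$.

For $B^{(m)}$, the value $f(n)$ is \eqref{eq:Bj} with $j=0$. The sum
subtracted from it is zero if $m\ge n$. If $m<n$, that sum is
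\[
\sum_{j=0}^N\binom{n-m-1}{N-j}\frac{\tau_j(-n)}{j!}
=[w^N]\frac{e^{nw}}{(1+w)^{m+1}}
=\int_0^\infty\frac{(n-t)^N}{N!}p_m(t)\,dt .
\]
As in Lemma~\ref{lem:kernel}, $\widetilde K_N(n)$ is therefore the
maximum over $m$ of
\[
\frac1{N!}\int|t-n|^N(t/n)^me^{n-t}dt,
\]
where the integral is over $(n,\infty)$ for $m<n$ and over $(0,n)$ for
$m\ge n$. The first expression increases with $m$ and the second
decreases. By Lemma~\ref{lem:sides} the maximum is at $m=n-1$, so
\[
\widetilde K_N(n)=\frac1{N!}\int_0^\infty s^N(1+s/n)^{n-1}e^{-s}ds .
\]
The binomial theorem gives the stated sum, and $\widetilde K_N(1)=1$.

The derivative of $(1+s/n)^ne^{-s}$ is $-(s/n)(1+s/n)^{n-1}e^{-s}$. Put
$u_N=\widetilde K_N(n)n^{-(N+1)/2}$. Integration by parts gives $u_1=1$
and
\[
(N+1)u_{N+1}=Nu_N/\sqrt n+u_{N-1}\qquad(N\ge1).
\]
For $n\ge2$, \eqref{eq:Q} gives $2u_2\le2^{-1/2}+\sqrt{\pi/2}<2$.
Induction now yields $u_N\le1$ for all $N\ge1$.
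\end{proof}

\section{An application to symmetric tries}\label{sec:app}
Let $S_n$ be the size of a random symmetric trie on $n$ keys. By
\cite[\S5.4]{Z}, the Poisson transform of $\mathbb ES_n$ is
\[
h(z)=\sum_{i\ge0}2^i\bigl(1-(1+z/2^i)e^{-z/2^i}\bigr).
\]
It is shown there that, for fixed $N$, the remainder is
$O(n^{-(N-1)/2}\log n)$. Theorem~\ref{thm:main} allows us to take $N=n$.

\begin{prop}
For all $n\ge1$,
\[
\left|\mathbb ES_n-\sum_{j=0}^n\frac{h^{(j)}(n)}{j!}\tau_j(n)\right|
\le10\,n^{3/4}e^{-n/2}.
\]
\end{prop}

\begin{proof}
We have
$e^zh^{(N+1)}(z)=(-1)^N\sum_i2^{-iN}(z/2^i-N)e^{(1-2^{-i})z}$.
Majorizing the Taylor coefficients term by term gives
\[
E(h^{(N+1)};n)\le\sum_{i\ge0}2^{-iN}(N+n/2^i)e^{-n/2^i}.
\]
For $N=n$ this is at most $2ne^{-n}\sum_i(2^{-i}e^{1-2^{-i}})^n$. Each
base is at most $\min(1,e2^{-i})$, so $E(h^{(n+1)};n)\le4e\,ne^{-n}$.
Apply Theorem~\ref{thm:main}, using $n!\ge\sqrt{2\pi n}(n/e)^n$ and
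$4e\sqrt2(2\pi)^{-1/4}<10$.
\end{proof}

\begin{appendices}
\section{Properties of the polynomials $\tau_j(n)$}\label{app}
Put $t_j=(-1)^{j-n}\tau_j(n)$. Then
\begin{equation}\label{eq:t}
t_{j+1}=j(t_j-nt_{j-1}),\qquad t_j=j!\,[w^j](w-1)^ne^{nw}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ellipse}]
For $1\le j<4n$ let $H_j=4j-2-j(j-1)/n$, so that
\begin{equation}\label{eq:H}
H_j+2=\frac{j(4n-j+1)}n,\qquad H_j-2=\frac{(j-1)(4n-j)}n\ge0 .
\end{equation}
Define positive numbers $\beta_0,\dots,\beta_{4n-1}$ by
\[
\beta_1=\frac{5n}{3(4n-1)},\qquad
\frac{\beta_j}{\beta_{j-1}}=\frac{H_j+1}{H_j-1}.
\]
For $H>2$ we have $\bigl(\frac{H+1}{H-1}\bigr)^2\le\frac{H+2}{H-2}$. By
\eqref{eq:H}, the sequence $\beta_j^2(4n-j)/j$, $j\ge1$, is therefore
nonincreasing. Hence $\beta_j\le\beta_j^*$.

Put $\delta_j=\beta_j-\beta_{j-1}>0$ and
$\rho_j=\beta_j+\beta_{j-1}=H_j\delta_j$. We claim that
\begin{equation}\label{eq:super}
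\frac{\rho_{j+1}}j-\frac{\rho_{j-1}}{j-1}\ge\frac{\delta_j}n
\qquad(2\le j\le4n-2).
\end{equation}
From $2\beta_j=(H_j+1)\delta_j=(H_{j+1}-1)\delta_{j+1}$ and
$H_{j+1}-H_j=4-2j/n$ we obtain
\[
\frac{\rho_{j+1}}{\delta_j}=H_j+2+\frac{2(j-n)}{n(H_{j+1}-1)},\qquad
\frac{\rho_{j-1}}{\delta_j}=H_j-2+\frac{2(j-1-n)}{n(H_{j-1}+1)} .
\]
By \eqref{eq:H}, $(H_j+2)/j-(H_j-2)/(j-1)=1/n$. So \eqref{eq:super} is
equivalent to the nonnegativity of
\begin{multline*}
n(j-n)(j-1)(H_{j-1}+1)-n(j-1-n)j(H_{j+1}-1)\\
=5(2j-1)n^2-(11q+2)n+2q(2j-1),\qquad q:=j(j-1).
\end{multline*}
As a quadratic in $n$, this has discriminant $-39q^2+4q+4$, which is
negative for $q\ge2$. This proves \eqref{eq:super}.

For $1\le j\le4n-2$ let
\[
v_j=\begin{pmatrix}t_j\\t_{j+1}\end{pmatrix},\quad
U_j=\begin{pmatrix}0&1\\-jn&j\end{pmatrix},\quad
\Sigma_j=j!\,n^j\begin{pmatrix}\rho_j/j&\beta_j\\ \beta_j&n\rho_{j+1}\end{pmatrix}.
\]
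We show by induction that $\Sigma_j-v_jv_j^{\top}$ is positive
semidefinite. For $j=1$ we have $t_1=0$, $t_2^2=n^2$ and
$\rho_1=\frac43\beta_1$, so the condition is $\rho_2-3\beta_1/(4n)\ge1$.
It holds because
\[
\frac{\rho_2}{\beta_1}-\frac3{4n}=\frac{12n-4}{5n-2}-\frac3{4n}
\ge\frac{12}5+\frac4{25n}-\frac3{4n}\ge\frac{12}5-\frac3{5n}=\frac1{\beta_1}.
\]
For $j\ge2$ we have $v_j=U_jv_{j-1}$. Direct multiplication shows that
$\Sigma_j-U_j\Sigma_{j-1}U_j^{\top}$ vanishes except for its lower right
entry, which is
\[
j\cdot j!\,n^{j+1}
\Bigl(\frac{\rho_{j+1}}j-\frac{\rho_{j-1}}{j-1}-\frac{\delta_j}n\Bigr)\ge0 .
\]
This completes the induction.

Testing on the vector $(0,1)$ gives
$\sigma_{j+1}\le\rho_{j+1}\le\beta^*_{j+1}+\beta^*_j$. Testing on
$(-d,1)$ gives
\[
(t_{j+1}-dt_j)^2\le j!\,n^{j+1}
\Bigl(\delta_{j+1}+2\beta_j\Bigl(1-\frac dn\Bigr)+\frac{d^2\rho_j}{nj}\Bigr).
\]
Now use $\rho_j\le2\beta_j$ and
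\[
\delta_{j+1}=\frac{2\beta_j}{H_{j+1}-1}\le\frac{2\beta_j}j\cdot\frac n{4n-j-1},
\]
and then replace $\beta_j$ by $\beta_j^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
By \eqref{eq:t}, $t_j\sim j^nn^{j-n}$ as $j\to\infty$. So $t_j>0$ for
large $j$, and $s_j:=t_j/(nt_{j-1})\to1$. If $t_j>0$ and $ns_{j+1}<j$,
the recurrence shows that $t_{j-1}>0$ and
\begin{equation}\label{eq:cf}
s_j=\frac j{j-ns_{j+1}} .
\end{equation}
Downward induction gives $0<s_j\le2$ for $j\ge4n$. Since
$\sigma_j/\sigma_{j-1}=ns_j^2/(j-1)$, part (b) follows.

For $n\ge3$, two more steps of \eqref{eq:cf} give
$s_{4n-1}\le\frac{11}5$ and $s_{4n-2}\le\frac{50}{17}<(4n-3)/n$. Hence
$t_j>0$ for $j\ge4n-4$. For $n=1$ we have $t_j=j-1$, and for $n=2$ we
have $t_j=2^{j-2}(j-1)(j-4)$. This proves (a).

For (c), first let $n\ge6$. Then $(4n+1)/(2n+3)\le2-2/n$, so downward
induction gives $s_j\le2-2/n$ for $j\ge4n+1$. Next,
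\[
s_{4n}\le\frac{2n}{n+1},\qquad
s_{4n-1}\le\frac{4n^2+3n-1}{2n^2+3n-1}\le2-\frac1n,\qquad
s_{4n-2}\le2 .
\]
Thus $s_j\le2-1/n$, and hence $\sigma_j\le\sigma_{j-1}$, for all
$j\ge4n-1$. By Lemma~\ref{lem:ellipse},
\[
\sigma_{4n-2}\le\frac{4n}{4n-3}\bigl(\beta^*_{4n-3}+\beta^*_{4n-4}\bigr)
\le\frac{5n}3\Bigl(\frac1{\sqrt3}+\frac12\Bigr)\frac{4n}{\sqrt{(4n-1)(4n-3)}} .
\]
For $n\ge6$ the right side is at most $1.796\cdot1.093\,n<2n$.

For $n\le5$, part (b) reduces (c) to $j=4n-2,4n-1,4n$. The values of
$\sigma_j/n$, computed from \eqref{eq:taurec} and rounded up, are as
follows:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5\\ \hline
j=4n-2&1&1.67&1.75&1.71&1.66\\
j=4n-1&2&1.80&1.63&1.51&1.41\\
j=4n&1.5&1.25&1.13&1.05&0.99\\ \hline
\end{array}
\]
None exceeds $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
For $j\ge n$ we have
\[
P_j(t)=\sum_{i=0}^n\binom ni\frac{(-t)^{j-i}}{(j-i)!}
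=\frac{n!}{j!}(-t)^{j-n}L_n^{(j-n)}(t).
\]
So $P_j$ has exactly $n$ positive zeros, all simple; let $x_j$ be the
least. The sign of $P_j$ on $(0,x_j)$ is $(-1)^{j-n}$. For large $j$ the
term $i=n$ dominates uniformly on $(0,n]$, so $x_j\ge n$.

Suppose that $x_N<n$. Then $x_j<n\le x_{j+1}$ for some $j\ge N$. Since
$P_{j+1}(0)=0$ and $P_{j+1}'=-P_j$, Rolle's theorem accounts for all $n$
positive zeros of $P_j$. It shows that $x_j$ is the only one in
$(0,x_{j+1}]$. Hence $(-1)^{j-n}P_j(n)<0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:airy}]
Put $\eta=(4n)^{-1/3}$. Apply Cauchy's formula to \eqref{eq:t} on the
circle $w=2e^{\eta u}$, where $u=1+iv$ and $|v|\le\pi/\eta$. This gives
\[
\frac{t_j}{j!}=\frac{\eta e^{2n}}{2^j}\cdot\frac1{2\pi}
\int_{-\pi/\eta}^{\pi/\eta}\Psi(\eta u)^ne^{-\xi u}\,dv,\qquad
\Psi(s):=(2e^s-1)e^{2e^s-2-4s}.
\]
Near $0$ we have $\log\Psi(s)=\frac43s^3+O(s^4)$. So
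$\Psi(\eta u)^n\to e^{u^3/3}$ for each fixed $v$.

To dominate the integrand put $r=2e^\eta$ and $z=|w-1|^2$. Then
\[
|(w-1)e^w|^2=ze^{r^2+1-z},\qquad z=z_0+4r\sin^2(\eta v/2),
\]
where $z_0=(r-1)^2\ge1+4\eta$. By concavity,
$\log z-z\le\log z_0-z_0-(1-1/z_0)(z-z_0)$. Since $n\eta^3=1/4$, it
follows that $|\Psi(\eta u)|^n\le\Psi(\eta)^ne^{-c_1v^2}$ for an
absolute constant $c_1>0$. Also $\Psi(\eta)^n$ is bounded. By dominated
convergence, the integral divided by $2\pi$ is
\[
\frac1{2\pi}\int_{-\infty}^\infty e^{u^3/3-\xi u}dv+o(1)=\Ai(\xi)+o(1),
\]
uniformly for bounded $\xi$. Finally, Stirling's formula gives
$\sqrt{j!/n^j}\,e^{2n}2^{-j}\sim(8\pi n)^{1/4}$.
\end{proof}
\end{appendices}

\end{document}
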